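\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\V}{\mathcal V}
\newcommand{\PP}{\mathcal P}
\newcommand{\ee}{\mathbf e}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Phase retrieval at the critical density]{Stable Gabor phase retrieval in shift-invariant spaces at the critical sampling density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a sampling inequality for spectrograms of complex signals in the Gaussian shift-invariant space of step-size $\beta$ on $\R^d$. The samples on $\frac\beta2\Z^d\times\{0,h\}$, that is, in only two frequency bins, control every product $c_j\overline{c_k}$ of coefficients linearly. This holds for all pairs of signals, without any connectedness assumption, and the density $2^{d+1}\beta^{-d}$ of the grid is the smallest for which the inequality can hold. On the line it amounts to exactly four samples per coefficient. Signals without long gaps are reconstructed stably from finitely many of these samples by convex programming. For every other shift-invariant space with a rapidly decaying stable generator we construct a window with the same properties. For a prescribed window, such as the Gaussian, we give a globally convergent algorithm on a grid whose density depends neither on the accuracy nor on the size of the domain. This covers spline and Paley--Wiener spaces.
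\end{abstract}

\maketitle

\section{Introduction}

Phase retrieval asks for a function $f$ when only the moduli of some linear measurements of $f$ are known. In ptychography and in audio processing these measurements are values of the short-time Fourier transform
\[
\V_gf(x,\omega)=\int_{\R^d}f(t)\overline{g(t-x)}e^{-2\pi i\omega\cdot t}\,dt ,
\]
and an experiment records finitely many noisy samples of the spectrogram $|\V_gf|^2$; see the survey \cite{GKR}. Two obstructions shape the theory. Phase retrieval in infinite dimensions is not uniformly stable \cite{AG,CCD}, and no lattice of spectrogram samples determines all $f\in L^2(\R)$ \cite{AW,GL22}. It is therefore natural to work in a shift-invariant space
\[
V_\beta^\infty(\phi)=\Big\{\sum_{k\in\Z^d}c_k\,\phi(\cdot-\beta k):c\in\ell^\infty(\Z^d)\Big\}.
\]
Sign retrieval for real functions in such spaces is treated in \cite{CJS,Gro,Rom}. For complex functions the basic case is the Gaussian $\varphi(t)=e^{-|t|^2/2\sigma^2}$, used both as the generator and as the window of the Gabor transform $\G=\V_\varphi$.

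In this case, and for $d=1$, Grohs and Liehr proved uniqueness from certain lattices, and they asked about stability and about the sharp density \cite[Section 1.4]{GL23}. In \cite{GL24}, the starting point of this article, they proved a stability estimate whose data are the entire lines $\frac\beta2\Z\times\R$. Discretizing the lines, they recovered signals without long gaps on an interval of length $N$ to accuracy $\varepsilon$ from
\begin{equation}\label{eq:old}
O\big(\log^{3/2}(N/\varepsilon)\,(N+\log(N/\varepsilon))\big)
\end{equation}
samples. The density of their grid tends to infinity with $N$ and $1/\varepsilon$. They left guarantees for other spaces, in particular Paley--Wiener spaces, as an open problem. Cheng, Wu and Xian \cite{CWX} recently extended the method to linear canonical transforms and improved the constants, again with stability measured on entire lines.

On $L^2$, uniqueness is now known for suitable irregular sets \cite{GLR,DGLT} and for lattices with several windows (see \cite{SZ}). These theorems give no Lipschitz estimates. Stability has been obtained from the full spectrogram \cite{GR19}, from grids adapted to the accuracy \cite{GRsdp}, and from several windows under nondegeneracy conditions on the signal \cite{CLSZ}.

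We show that one fixed and explicit grid, of the least possible density, is essentially as stable as the full spectrogram on the whole of $V_\beta^\infty(\varphi)$. We then pass to general generators.

Several ingredients have predecessors. The closest is Wellershoff's theorem \cite{Wel} that two frequency bins determine a bandlimited function. It is a uniqueness result and, like \cite{MW}, compares the moduli of analytic functions on two lines. Related constructions of redundancy four appear in \cite{BH,PYB}, and Lemma \ref{lem:rigid} below is an analytic form of the recovery of low-rank matrices from antidiagonal sums \cite{FS}. The passage to the step-size $\beta/2$ comes from \cite{Gro,GL24}, the use of limits of translates from Beurling \cite{Beu}, and the propagation of phases along a band of products from \cite{IVW,GL24}. The main new step is a uniform estimate for infinite matrices of rank two, Proposition \ref{prop:matrix}.

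\subsection{Notation}

We write $\ee(t)=e^{2\pi it}$, $\br m=1+|m|$, $T_xf=f(\cdot-x)$ and $\Lambda_N=\{-N,\dots,N\}^d$. Indices run over $\Z^d$, except that $\nu\in\{0,1\}$. The unit sequence at $k$ is $\one_k$, and $cc^*$ is the matrix $(c_j\overline{c_k})$. For $b,c\in\ell^\infty(\Z^d)$ put
\[
f_c=\sum_kc_kT_{\beta k}\varphi,\qquad D_{b,c}=|\G f_c|^2-|\G f_b|^2,\qquad a=\frac{\beta^2}{8\sigma^2}.
\]
We fix $h\in\R^d$ and set $X_h=\frac\beta2\Z^d\times\{0,h\}$ and $\theta=\beta h$. Unless stated otherwise we assume that, for some $q,c_\theta>0$,
\[
\dist(m\cdot\theta,\Z)\ge c_\theta|m|^{-q}\qquad(m\in\Z^d\setminus\{0\}).\tag{\textbf D}
\]
Almost every $h$ satisfies \textbf{(D)}. An example with $q=d$ is $\theta=(2^{i/(d+1)})_{i=1}^d$, which is $\sqrt2$ for $d=1$. Constants, including those implicit in $\lesssim$ and $O(\cdot)$, may depend on $d,\sigma,\beta,h$ and $q$.

The density of $X\subset\R^{2d}$ counts samples per unit volume in the variable $x$:
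\[
D^-(X)=\liminf_{R\to\infty}\ \inf_{y\in\R^d}R^{-d}\,\#\{(x,\omega)\in X:x\in y+[0,R]^d\}.
\]
Thus $D^-(X_h)=2^{d+1}\beta^{-d}$. A measurable function \emph{decays rapidly} if it is $O(\br t^{-p})$ on $\R^d$ for every $p$. A generator $\phi$ is \emph{admissible} if it decays rapidly and $(T_{\beta k}\phi)_k$ is a Riesz sequence in $L^2(\R^d)$.

\subsection{Main results}

The central result makes no assumption on the signals.

\begin{theorem}\label{thmA}
There are $C,s,\kappa>0$ such that for all $b,c\in\ell^\infty(\Z^d)$ and all $j,k$,
\[
|c_j\overline{c_k}-b_j\overline{b_k}|\le C\br{j-k}^se^{a|j-k|^2}\ \sup_{n,\nu}\ e^{-\kappa|n-j-k|}\,\big|D_{b,c}(\tfrac\beta2n,\nu h)\big| .
\]
If $d=1$, one can take $s=q$.
\end{theorem}

The factor $e^{a|j-k|^2}$ is needed even if the whole spectrogram is known. Discarding all but two frequencies therefore costs only a polynomial factor. For $d=1$ and $\theta=\sqrt2$ the exponent $s=1$ is optimal (Remark \ref{rem:sharp}). It follows that the stability theorem of \cite{GL24} survives when each line is replaced by two points.

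\begin{theorem}\label{thmB}
Let $b,c\in\ell^\infty(\Z^d)$ and $\delta=\sup_{X_h}|D_{b,c}|$.
\begin{enumerate}
\item If $\|b\|_\infty,\|c\|_\infty\le1$, then $\|D_{b,c}\|_{L^\infty(\R^{2d})}\lesssim\delta\log^{(s+d)/2}(2+1/\delta)$.
\item Let $p_1,\dots,p_J\in\R^d$ satisfy $|f_c(p_i)|\ge\gamma>0$ and $|p_{i+1}-p_i|\le r$. If $I$ is the union of the closed balls of radius $r$ about these points, then
\[
\min_{|\tau|=1}\|f_c-\tau f_b\|_{L^\infty(I)}\lesssim J(1+r)^se^{\frac{r^2}{4\sigma^2}}\,\frac{\|f_c\|_{L^\infty(I)}+\|f_b\|_{L^\infty(I)}}{\gamma^2}\,\delta .
\]
\end{enumerate}
\end{theorem}

The density of $X_h$ cannot be lowered, even by irregular sampling.

\begin{theorem}\label{thmC}
Let $X\subset\R^{2d}$.
\begin{enumerate}
\item Suppose that for some $C,s>0$ and all $b,c,j,k$,
\begin{equation}\label{eq:any}
|c_j\overline{c_k}-b_j\overline{b_k}|\le C\br{j-k}^se^{a|j-k|^2}\sup_X|D_{b,c}| .
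\end{equation}
Then $D^-(X)\ge2^{d+1}\beta^{-d}$.
\item Let $\phi$ be admissible, let $g\in L^1(\R^d)$, and let $X$ be invariant under $\beta p\Z^d\times\{0\}$ for some $p\in\N$. If $|\V_gf|$ on $X$ determines every $f\in V_\beta^\infty(\phi)$ up to a global phase, then $D^-(X)\ge4\beta^{-d}$.
\end{enumerate}
\end{theorem}

For reconstruction with one global phase, long gaps must be excluded. For $0<\gamma\le1$ and $r\in\N$ let
\[
\PP(\gamma,r)=\Big\{c:\|c\|_\infty\le1,\ \max_{k\in j+\Lambda_r}|c_k|\ge\gamma\text{ for every }j\Big\}.
\]
This is the coefficient form of the hypothesis behind \eqref{eq:old}. Indeed, if $\|c\|_\infty\le1$ and the signal is large at a point, then some coefficient nearby is large.

\begin{theorem}\label{thmD}
Given $\gamma$ and $r$, there are $C,N_0,\varepsilon_0>0$ with the following property. Let $c\in\PP(\gamma,r)$, $N\ge N_0$ and $0<\varepsilon\le\varepsilon_0/N$. From
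\[
2^{d+1}\big(2N+O(\log(1/\varepsilon))\big)^d
\]
samples of $|\G f_c|^2$ on $X_h$, each with an arbitrary error of size at most $\varepsilon$, Algorithm~1 computes a sequence $\hat c$ with
\begin{equation}\label{eq:goal}
\min_{|\tau|=1}\max_{k\in\Lambda_N}|c_k-\tau\hat c_k|\le CN\varepsilon .
\end{equation}
\end{theorem}

Algorithm~1 solves $(2r+1)^d$ second-order cone programs and needs no initial guess. The factor $N$ is unavoidable, since $c_k=1$ and $b_k=e^{i\varepsilon k_1}$ have spectrograms at distance $O(\varepsilon)$. The last theorem removes the restriction to Gaussian generators.

\begin{theorem}\label{thmE}
Let $\phi$ be admissible and write $f=\sum_kc_kT_{\beta k}\phi$.
\begin{enumerate}
\item There are a rapidly decaying window $g$ and $\omega_0\in\R^d$ such that, for all $c\in\ell^\infty(\Z^d)$ and all $k$, the numbers
\[
|\V_gf(\beta k,l\omega_0)|,\qquad l=0,\dots,2^{d+1}-1,
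\]
are, in a fixed order, the numbers $|\G f_c(\beta k+\frac\beta2\iota,\nu h)|$ with $\iota\in\{0,1\}^d$, $\nu\in\{0,1\}$. Hence Theorems \ref{thmA} and \ref{thmD} hold for these samples.
\item Let $g$ be any rapidly decaying window such that $\V_gg(y,\cdot)$ has no zeros for almost every $y$; for instance $g=\varphi$. Given $\gamma,r$ and $p\in\N$, there are $C,\varepsilon_0>0$ and a finite set $X_0\subset\R^{2d}$ with the following property. For $c\in\PP(\gamma,r)$, $N\in\N$ and $0<\varepsilon\le\varepsilon_0/N$, Algorithm~2 achieves \eqref{eq:goal} in $\lceil\log_2(1/\varepsilon)\rceil$ iterations. It uses at most $C(N+\varepsilon^{-1/p})^d$ samples of $|\V_gf|^2$ on $X_0+\beta\Z^d\times\{0\}$, each with error at most $\varepsilon$.
\end{enumerate}
\end{theorem}

By Theorems \ref{thmC}(2) and \ref{thmE}(1), in every admissible space on the line the least redundancy over all windows and periodic sampling sets is exactly four, and it is attained stably. Theorem \ref{thmE}(2) applies to bandlimited signals with the Gaussian window (Remark \ref{rem:PW}), the case left open in \cite{GL24}.

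Three limitations should be noted. The constant in Theorem \ref{thmA} comes from compactness and is not computed. For $d\ge2$ we determine the critical density for the inequality \eqref{eq:any}, but not for mere uniqueness. In Theorem \ref{thmE}(2) the set $X_0$ depends on $\gamma$, $r$ and $p$, and its size is not claimed to be optimal.

\subsection{Outline}

Section \ref{sec:pre} expresses the samples through antidiagonal sums of $cc^*$. Section \ref{sec:pr} contains the proofs of Theorems \ref{thmA}--\ref{thmC}, and Section \ref{sec:alg} those of Theorems \ref{thmD} and \ref{thmE}. Two auxiliary lemmas are proved in the Appendix.

\section{Preliminaries on shift-invariant spaces}\label{sec:pre}

\subsection{General theory}\label{sec:gen}

Let $\phi_1,\dots,\phi_M$ decay rapidly. Their Gramian
\[
\Big(\sum_k\langle\phi_i,T_{\beta k}\phi_l\rangle\,\ee(k\cdot\xi)\Big)_{i,l=1}^M
\]
is a smooth periodic function of $\xi$. If it is invertible for every $\xi$, the Fourier coefficients of its inverse decay rapidly. Combining the translates of the $\phi_l$ with these coefficients gives rapidly decaying \emph{dual generators} $\widetilde\phi_i$, for which
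\[
\langle T_{\beta j}\phi_l,T_{\beta k}\widetilde\phi_i\rangle=\delta_{il}\delta_{jk}.
\]
For $M=1$, invertibility of the Gramian is equivalent to admissibility.

\subsection{Gaussian generators}

A Gaussian integral gives
\begin{equation}\label{eq:lin}
\G f_c(x,\omega)=(\pi\sigma^2)^{d/2}e^{-\pi^2\sigma^2|\omega|^2}\sum_jc_j\,e^{-\frac{|x-\beta j|^2}{4\sigma^2}}e^{-\pi i\omega\cdot(x+\beta j)} .
\end{equation}
Taking the squared modulus and using the parallelogram law, we obtain
\begin{multline}\label{eq:spec}
|\G f_c(x,\omega)|^2=(\pi\sigma^2)^de^{-2\pi^2\sigma^2|\omega|^2}\sum_\ell\varphi(x-\tfrac\beta2\ell)\,\ee(-\tfrac\beta2\omega\cdot\ell)\\
\times\sum_{j+k=\ell}c_j\overline{c_k}\,e^{-a|j-k|^2}\ee(\beta\omega\cdot k).
\end{multline}
For a matrix $Q$ with bounded entries we therefore define
\[
S_\nu[Q](\ell)=\sum_{j+k=\ell}Q_{jk}\,e^{-a|j-k|^2}\ee(\nu\theta\cdot k).
\]

\begin{lemma}\label{lem:dec}
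There are $\kappa\in(0,1]$ and a sequence $\lambda$ with $\sum_n|\lambda(n)|e^{\kappa|n|}<\infty$ such that, for all $c\in\ell^\infty(\Z^d)$,
\begin{equation}\label{eq:dec}
S_\nu[cc^*](\ell)=\frac{e^{2\pi^2\sigma^2\nu|h|^2}\ee(\nu\theta\cdot\ell/2)}{(\pi\sigma^2)^d}\sum_n\lambda(\ell-n)\,|\G f_c(\tfrac\beta2n,\nu h)|^2 .
\end{equation}
\end{lemma}

\begin{proof}
For $x=\frac\beta2n$ the sum over $\ell$ in \eqref{eq:spec} is a convolution with $(e^{-a|n|^2})_n$. The Fourier series of this sequence is entire, and it is positive on $\R^d$ by Poisson summation. Its reciprocal is analytic near $\R^d$ and so has exponentially decaying Fourier coefficients $\lambda(n)$.
\end{proof}

This $\kappa$ is fixed from now on.

\section{Phase retrieval from two frequency bins}\label{sec:pr}

\subsection{Uniqueness}

Functions of $u$ and $v$ in this section are $\Z^d$-periodic, and integrals are taken over $[0,1]^d$. If $m\cdot\theta\notin\Z$ for all $m\ne0$, the rotation $u\mapsto u+\theta$ is ergodic, so every invariant measurable function is almost everywhere constant. Recall also that a nonzero real-analytic function vanishes only on a null set.

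\begin{lemma}\label{lem:rigid}
Assume only that $m\cdot\theta\notin\Z$ for $m\neq0$. Let $M$ be a matrix of rank at most two with $|M_{jk}|\le Ce^{-a'(|j|^2+|k|^2)}$ for some $C,a'>0$, and let
\begin{equation}\label{eq:P}
P(u,v)=\sum_{j,k}M_{jk}\,\ee(j\cdot u+k\cdot v).
\end{equation}
If $P(u,u)=P(u,u+\theta)=0$ for all $u$, then $M=0$.
\end{lemma}

\begin{proof}
Using rows and columns of $M$, write $P(u,v)=A_1(u)B_1(v)+A_2(u)B_2(v)$ with analytic factors. Suppose that $P\ne0$, and say $B_1\ne0$. For almost every $u$ the nonzero vector $(A_1,A_2)(u)$ annihilates both $(B_1,B_2)(u)$ and $(B_1,B_2)(u+\theta)$. Hence $B_2/B_1$ is invariant under the rotation, and so it is constant. Then $P(u,v)=A(u)B_1(v)$ with $A\ne0$, which contradicts $P(u,u)=0$.
\end{proof}

Suppose that $D_{b,c}=0$ on $X_h$, and let $Q=cc^*-bb^*$. By Lemma \ref{lem:dec}, $S_0[Q]=S_1[Q]=0$. Lemma \ref{lem:rigid} applies to $M_{jk}=Q_{jk}e^{-a|j-k|^2-a|j+k|^2}$ and gives $Q=0$. So $b$ and $c$ agree up to a global phase. The next example shows why stability is a more delicate matter.

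\begin{remark}\label{rem:sharp}
Let $m\ne0$, $c=\one_0+i\one_m$ and $b=\one_0-i\one_m$. Then $|Q_{m0}|=2$, and \eqref{eq:spec} gives
\[
\sup_{\R^{2d}}|D_{b,c}|\asymp e^{-a|m|^2},\qquad \sup_{X_h}|D_{b,c}|\asymp e^{-a|m|^2}\dist(m\cdot\theta,\Z).
\]
Thus uniqueness fails if $m\cdot\theta\in\Z$, and Theorem \ref{thmA} with exponent $s$ forces \textbf{(D)} with $q=s$. By Dirichlet's theorem $s\ge d$ in every case.
\end{remark}

\subsection{Stability}

Let $\mathcal A$ be the set of Fourier series $A(u)=\sum_n\hat A(n)\ee(n\cdot u)$ with
\[
|\hat A(0)|=1,\qquad|\hat A(n)|\le2e^{-a|n|^2+2|n|}.
\]
It consists of nonzero entire functions and is compact under locally uniform convergence on $\C^d$.

\begin{lemma}\label{lem:neg}
There is $\alpha=\alpha(a,d)\in(0,1)$ with $\sup_{A\in\mathcal A}\int|A|^{-3\alpha}<\infty$.
\end{lemma}

The proof is given in Appendix \ref{app:neg}. We put $s=q/\alpha$ if $d\ge2$, and $s=q$ if $d=1$.

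\begin{proposition}\label{prop:matrix}
Let $Q$ be a matrix of rank at most two with bounded entries and with $|Q_{jk}|=|Q_{kj}|$ for all $j,k$. Then, with a constant independent of $Q$, $j$ and $k$,
\[
|Q_{jk}|\lesssim\br{j-k}^se^{a|j-k|^2}\sup_{\ell,\nu}e^{-\kappa|\ell-j-k|}\,|S_\nu[Q](\ell)| .
\]
\end{proposition}

\begin{proof}
Put $H_{jk}=e^{-a|j-k|^2}Q_{jk}$. It suffices to prove, uniformly in $\ell_*\in\Z^d$, that
\begin{equation}\label{eq:claim}
\sup_{j,k}e^{-\kappa|j+k-\ell_*|}\br{j-k}^{-s}|H_{jk}|\lesssim\sup_{\ell,\nu}e^{-\kappa|\ell-\ell_*|}|S_\nu[Q](\ell)| .
\end{equation}
Both sides are finite. Suppose that there is a sequence of pairs $(Q,\ell_*)$, $Q\ne0$, along which the ratio of the right side to the left side tends to zero. We omit the index of this sequence and pass to subsequences freely. Below, $a'$ denotes positive constants independent of the index.

\textbf{Step 1: Normalization.}
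Choose $(j_0,k_0)$ at which at least half of the supremum on the left is attained, and scale $Q$ so that $H_{j_0k_0}=1$. Put $m=j_0-k_0$ and $\ell_0=j_0+k_0$. The triangle inequality gives
\[
|H_{jk}|\le2e^{\kappa|j+k-\ell_0|}\frac{\br{j-k}^s}{\br m^s},\qquad
\sup_{\ell,\nu}e^{-\kappa|\ell-\ell_0|}|S_\nu[Q](\ell)|=o(\br m^{-s}).
\]
Now consider
\[
M_{jk}=H_{jk}\,e^{-a|j+k-\ell_0|^2}=e^{-2a|j-\ell_0/2|^2}\,Q_{jk}\,e^{-2a|k-\ell_0/2|^2}.
\]
The second expression shows that $M$ still has rank at most two. Moreover $M_{j_0k_0}=1$, $|M_{jk}|=|M_{kj}|$ and
\begin{equation}\label{eq:M}
|M_{jk}|\le2e^{-a|j+k-\ell_0|^2+|j+k-\ell_0|}\,\frac{\br{j-k}^s}{\br m^s}.
\end{equation}
Its generating function \eqref{eq:P} satisfies, uniformly in $u$,
\begin{equation}\label{eq:data}
\begin{split}
\ee(-\ell_0\cdot u)P(u,u+\nu\theta)&=\sum_\ell S_\nu[Q](\ell)\,e^{-a|\ell-\ell_0|^2}\ee((\ell-\ell_0)\cdot u)\\
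&=o(\br m^{-s}).
\end{split}
\end{equation}
We may assume that either $m$ is constant or $|m|\to\infty$.

\textbf{Step 2: The case of constant $m$.}
Shifting both indices of $M$ by $k_0$ does not change $|P|$, so let $k_0=0$ and $j_0=m$. Then \eqref{eq:M} gives
\begin{equation}\label{eq:M2}
|M_{jk}|\le Ce^{-a'|j+k|^2}(1+|j|+|k|)^s .
\end{equation}
We claim that $|M_{jk}|\le Ce^{-a't^2}$, where $t=\max(|j|,|k|)$. This follows from \eqref{eq:M2} if $|j+k|\ge t/2$. Otherwise $|j|,|k|\ge t/2$. The determinant with rows $m,j,k$ and columns $0,k,j$ vanishes. Its diagonal term $M_{m0}M_{jk}M_{kj}$ has modulus $|M_{jk}|^2$. Each of the other five terms contains one of the factors $M_{mk}$, $M_{mj}$, $M_{jj}$. By \eqref{eq:M2} these factors are $O(e^{-a't^2})$, and the remaining factors grow at most polynomially in $t$. The claim follows.

Along a subsequence $M$ therefore converges in $\ell^1$. The limit has rank at most two, has Gaussian decay, and has the entry $1$ at $(m,0)$. By \eqref{eq:data} this contradicts Lemma \ref{lem:rigid}.

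\textbf{Step 3: Splitting $P$ when $|m|\to\infty$.}
Let $\Pi$ be the submatrix of $M$ with rows $j_0,k_0$ and columns $k_0,j_0$. Its diagonal entries are $1$ and a unimodular number $\zeta$. By \eqref{eq:M} its other entries are $O(e^{-a'|m|^2})$. Hence $\Pi^{-1}=\operatorname{diag}(1,\bar\zeta)+O(e^{-a'|m|^2})$, and the rank condition yields
\begin{equation}\label{eq:skel}
M_{jk}=\begin{pmatrix}M_{jk_0}&M_{jj_0}\end{pmatrix}\Pi^{-1}\begin{pmatrix}M_{j_0k}\\M_{k_0k}\end{pmatrix}.
\end{equation}
Define four Fourier series by
\begin{align*}
\hat A_1(n)&=M_{j_0+n,k_0},&\hat B_1(n)&=M_{j_0,k_0+n},\\
\hat A_2(n)&=\bar\zeta M_{k_0+n,j_0},&\hat B_2(n)&=M_{k_0,j_0+n}.
\end{align*}
Once $\br m\ge s$, we have $\br{m\pm n}^s\br m^{-s}\le e^{|n|}$. So all four belong to $\mathcal A$, a family which does not depend on $s$. Summing \eqref{eq:skel} gives
\begin{multline*}
P(u,v)=\ee(j_0\cdot u+k_0\cdot v)A_1(u)B_1(v)\\+\ee(k_0\cdot u+j_0\cdot v)A_2(u)B_2(v)+O(e^{-a'|m|^2}).
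\end{multline*}
With $\mu=\ee(m\cdot\theta)$, estimate \eqref{eq:data} becomes
\begin{align*}
A_1(u)B_1(u)+A_2(u)B_2(u)&=o(\br m^{-s}),\\
A_1(u)B_1(u+\theta)+\mu A_2(u)B_2(u+\theta)&=o(\br m^{-s}).
\end{align*}
Multiply the first line by $B_1(u+\theta)$, the second by $B_1(u)$, and subtract. For $R=B_2/B_1$ and almost every $u$ we get
\begin{equation}\label{eq:R}
|R(u)-\mu R(u+\theta)|\le\frac{\eta}{|A_2(u)B_1(u)B_1(u+\theta)|},\qquad\eta=o(\br m^{-s}).
\end{equation}

We may assume that the four series converge in $\mathcal A$ and that $\mu\to\mu_\infty$. Then $R\to R_\infty$ almost everywhere, where $R_\infty$ is a quotient of two members of $\mathcal A$, and $R_\infty(u)=\mu_\infty R_\infty(u+\theta)$. By ergodicity $|R_\infty|$ is constant. The numbers $\ee(n\cdot\theta)$ are distinct, so $R_\infty$ has only one nonzero Fourier coefficient:
\[
R_\infty(u)=\rho\,\ee(n_0\cdot u),\qquad\rho\ne0 .
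\]
This is not yet a contradiction, as Remark \ref{rem:sharp} shows. We must compare $\eta$ with
\[
\Delta=\dist((m+n_0)\cdot\theta,\Z).
\]
By \textbf{(D)}, $\Delta\gtrsim\br m^{-q}$ for large $|m|$.

\textbf{Step 4: Conclusion for $d\ge2$.}
Raise \eqref{eq:R} to the power $\alpha$ and integrate. H\"older's inequality and Lemma \ref{lem:neg} give $\int|R-\mu R(\cdot+\theta)|^\alpha\lesssim\eta^\alpha$. Since $t\mapsto t^\alpha$ is subadditive, telescoping gives, for every $K\in\N$,
\begin{equation}\label{eq:tel}
\int|R(u)-\mu^KR(u+K\theta)|^\alpha\,du\lesssim K\eta^\alpha .
\end{equation}
Take $K=\lfloor1/(2\Delta)\rfloor$. The right side is then $o(\br m^{q-s\alpha})=o(1)$. On the other hand $\frac14\le K\Delta\le\frac12$, so that
\[
|R_\infty(u)-\mu^KR_\infty(u+K\theta)|=|\rho|\,|1-\ee(K(m+n_0)\cdot\theta)|\ge\sqrt2\,|\rho| .
\]
As $R\to R_\infty$ in measure, eventually $|R-R_\infty|\le|\rho|/4$ holds at both $u$ and $u+K\theta$ for a set of $u$ of measure at least $\frac12$. Thus the left side of \eqref{eq:tel} is at least $\frac12(|\rho|/2)^\alpha$, a contradiction.

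\textbf{Step 5: Conclusion for $d=1$.}
Estimates \eqref{eq:data} and \eqref{eq:R} also hold for complex $u$ with $|\operatorname{Im}u|\le1$. Indeed, after multiplication by $\ee(-\ell_0u)$ the error terms from \eqref{eq:skel} increase by at most a factor $Ce^{2\pi|m|}$, which $e^{-a'|m|^2}$ absorbs. Choose a horizontal line in this strip on which the limits of $A_2$ and $B_1$ have no zeros. On this line $\widetilde R=R/R_\infty$ tends to $1$ uniformly, and
\[
\widetilde R(u)-\ee((m+n_0)\theta)\,\widetilde R(u+\theta)=O(\eta).
\]
In particular $\ee((m+n_0)\theta)\to1$. Taking principal logarithms, we find
\[
\log\widetilde R(u)-\log\widetilde R(u+\theta)-\log\ee((m+n_0)\theta)=O(\eta).
\]
The first two terms cancel on integration over a period. Hence $\Delta=O(\eta)=o(\br m^{-q})$, a contradiction. This proves \eqref{eq:claim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
The matrix $Q=cc^*-bb^*$ is Hermitian of rank at most two. Lemma \ref{lem:dec} gives $|S_\nu[Q](\ell)|\lesssim\sup_ne^{-\kappa|n-\ell|}|D_{b,c}(\frac\beta2n,\nu h)|$. Insert this into Proposition \ref{prop:matrix}.
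\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $\delta=0$, then $cc^*=bb^*$ and both left sides vanish. Let $\delta>0$.

(1) By \eqref{eq:spec} and Theorem \ref{thmA},
\[
\|D_{b,c}\|_\infty\lesssim\sum_m\min\big(\delta\br m^s,\ e^{-a|m|^2}\big).
\]
Use the first bound when $a|m|^2\le2\log(2+1/\delta)$. The remaining terms sum to $O(\delta)$.

(2) Let $z=t-t'$ and $y=\beta(j-k)$. Then
\[
e^{a|j-k|^2}\varphi(t-\beta j)\varphi(t'-\beta k)=e^{\frac{|z|^2}{4\sigma^2}}\,e^{-\frac{|y-2z|^2}{8\sigma^2}}\,e^{-\frac{|t+t'-\beta(j+k)|^2}{4\sigma^2}}.
\]
Summing over $j,k$, we obtain from Theorem \ref{thmA} that
\[
\eta:=\sup_{|t-t'|\le r}\big|f_c(t)\overline{f_c(t')}-f_b(t)\overline{f_b(t')}\big|\lesssim(1+r)^se^{\frac{r^2}{4\sigma^2}}\delta .
\]
If $\eta>\gamma^2/2$, the assertion follows from the triangle inequality. Otherwise $|f_b(p_i)|\ge\gamma/\sqrt2$. Put $\rho_i=\overline{f_b(p_i)/f_c(p_i)}$. Then $\big||\rho_i|-1\big|\le\eta/\gamma^2$, and $|f_c-\rho_if_b|\le\eta/\gamma$ on the ball about $p_i$. Evaluating at $p_{i+1}$ gives $|\rho_i-\rho_{i+1}|\le3\eta/\gamma^2$. With $\tau=\rho_1/|\rho_1|$ we get $|\rho_i-\tau|\le3J\eta/\gamma^2$ for all $i$. Thus
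\[
|f_c-\tau f_b|\le\eta/\gamma+3J\eta\,|f_b|/\gamma^2\quad\text{on }I .
\]
It remains to note that $\gamma\le\|f_c\|_{L^\infty(I)}$.
\end{proof}

\subsection{Optimality of the density}

\begin{proof}[Proof of Theorem \ref{thmC}]
(1) Suppose that $D^-(X)<2^{d+1}\beta^{-d}$. Then there are $\epsilon>0$ and cubes $E$ of arbitrarily large side $R$ with the following property. If $F$ is the set of $\ell$ for which $\frac\beta2\ell$ lies in $E$ at distance at least $\epsilon R$ from the boundary, then $X$ has fewer than $2\,\#F$ points in $E\times\R^d$.

Choose $k_0$ with $2k_0\notin F$ and $|\ell-2k_0|\lesssim R$ for $\ell\in F$. For $w$ supported in $F-k_0$ let $c=\one_{k_0}+w$ and $b=\one_{k_0}-w$. Then
\[
Q=cc^*-bb^*=2(w\one_{k_0}^*+\one_{k_0}w^*)
\]
is an injective real-linear function of $w$, and $w$ ranges over a space of real dimension $2\,\#F$. So some $w\ne0$ makes $D_{b,c}$ vanish on $X\cap(E\times\R^d)$. Scale it so that $\max_{j,k}e^{-a|j-k|^2}|Q_{jk}|=1$. The $O(R^d)$ nonzero entries of $Q$ have $j+k\in F$ and $|j-k|\lesssim R$. By \eqref{eq:spec}, $|D_{b,c}(x,\omega)|\lesssim R^de^{-\epsilon^2R^2/2\sigma^2}$ for $x\notin E$. Now \eqref{eq:any} gives $1\le C'R^{s+d}e^{-\epsilon^2R^2/2\sigma^2}$, which is false for large $R$.

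(2) We use a theorem of Heinosaari, Mazzarella and Wolf \cite{HMW}: if $M$ real-linear functionals of $ww^*$ determine every $w\in\C^n$ up to a global phase, then $M\ge4n-O(\log n)$. Let $N$ be a multiple of $p$. The $N\Z^d$-periodic coefficient sequences form a space of dimension $n=N^d$, and their spectrograms are $\beta N\Z^d$-periodic in $x$. Hence $X$ supplies at most $D^-(X)\beta^dn$ different functionals. Let $N\to\infty$.
\end{proof}

\section{Algorithmic approximation}\label{sec:alg}

In this section constants may also depend on $\gamma$ and $r$.

\subsection{A linear equation for the signal}

By Lemma \ref{lem:dec} the sequences $y_\nu=S_\nu[cc^*]$ are linear in the samples. So is the operator
\begin{multline}\label{eq:L}
(Lb)(n)=\sum_le^{-\frac a3|n-3l|^2}\Big[\ee(\theta\cdot(n-l))\,y_0(n-l)\\-\ee(\theta\cdot l)\,y_1(n-l)\Big]b_l .
\end{multline}
The unknown sequence $c$ spans its kernel, in the following stable sense.

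\begin{proposition}\label{prop:L}
Let $c\in\PP(\gamma,r)$. Then $Lc=0$, and for all $b\in\ell^\infty(\Z^d)$ and $|j-k|_\infty\le2r+1$,
\[
|b_jc_k-c_jb_k|\lesssim\sup_ne^{-\kappa|j+k-\frac23n|}\,|(Lb)(n)| .
\]
\end{proposition}

\begin{proof}
\textbf{Step 1: Factorization.}
The expression
\[
|j-k|^2+\tfrac13|j+k-2l|^2=2(|j|^2+|k|^2+|l|^2)-\tfrac23|j+k+l|^2
\]
is symmetric in $j,k,l$. Inserting the definition of $y_\nu$ into \eqref{eq:L}, we therefore get
\begin{align*}
(Lb)(n)&=\sum_{j+k+l=n}e^{-a|j-l|^2-\frac a3|n-3k|^2}\,\overline{c_k}\,\ee(\theta\cdot k)\,c_jb_l\big[\ee(\theta\cdot j)-\ee(\theta\cdot l)\big]\\
&=\sum_ke^{-\frac a3|n-3k|^2}\,c'_k\,t(n-k)=:(c'\diamond t)(n).
\end{align*}
Here $c'_k=\overline{c_k}\,\ee(\theta\cdot k)$, and $t=S_1[Q]$ for $Q_{jl}=b_jc_l-c_jb_l$. In particular $Lc=0$. The matrix $Q$ is antisymmetric of rank at most two, so $S_0[Q]=0$ and Proposition \ref{prop:matrix} applies. It remains to show that
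\begin{equation}\label{eq:div}
\sup_\ell e^{-\kappa|\ell-\ell_*|}|t(\ell)|\lesssim\sup_ne^{-\kappa|\ell_*-\frac23n|}|(c'\diamond t)(n)|
\end{equation}
uniformly in $c'\in\PP(\gamma,r)$, $t\in\ell^\infty(\Z^d)$ and $\ell_*$.

\textbf{Step 2: Division.}
Suppose that \eqref{eq:div} fails along a sequence. Choose $\ell_0$ at which half of the left side is attained, and normalize $t(\ell_0)=1$. Then
\[
|t(\ell)|\le2e^{\kappa|\ell-\ell_0|},\qquad|(c'\diamond t)(n)|\le o(1)\,e^{\kappa|\ell_0-\frac23n|}.
\]
Shifting $c'$ by $p\in\Z^d$ and $t$ by $2p$ shifts $c'\diamond t$ by $3p$. So we may assume that $\ell_0\in\{0,1\}^d$ is fixed. Pointwise limits along a subsequence give $c'\in\PP(\gamma,r)$ and an exponentially bounded $t\ne0$ with $c'\diamond t=0$. But
\[
e^{-\frac{2a}3|n|^2}(c'\diamond t)(n)=\sum_kc'_ke^{-2a|k|^2}\;t(n-k)e^{-a|n-k|^2}.
\]
These are the Fourier coefficients of a product of two nonzero analytic functions, so they cannot all vanish.
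\end{proof}

\subsection{Algorithm}

Let $0<\varepsilon\le\frac12$ and $W=\lceil\kappa^{-1}\log(1/\varepsilon)\rceil$. The input consists of real numbers $\mathfrak S(n,\nu)$, $n\in\Lambda_{2N+6W}$, with
\[
\big|\mathfrak S(n,\nu)-|\G f_c(\tfrac\beta2n,\nu h)|^2\big|\le\varepsilon .
\]
The constant $C_0$ below depends only on $d,\sigma,\beta,h$ and can be computed from the sums in Step 1 of the proof.

\medskip\noindent\textbf{Algorithm 1.}
\begin{enumerate}
\item Extend $\mathfrak S$ by zero and insert it into \eqref{eq:dec} to obtain $\tilde y_\nu$. Insert $\tilde y_\nu$ into \eqref{eq:L} to obtain $\widetilde L$.
\item Let $\mathcal K$ be the convex set of sequences $b$ supported in $\Lambda_{N+3W}$ with $\|b\|_\infty\le1$ and $|\widetilde Lb|\le C_0\varepsilon$ on $\Lambda_{3N+6W}$. Maximize $\re b_k$ over $b\in\mathcal K$ and $k\in\Lambda_r$.
\item For a maximizer $b$, return $\hat c=\rho b$, where $\rho\ge0$ is given by
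\[
\rho^2=\frac{\max_{n\in\Lambda_{2N}}\mathfrak S(n,0)}{\max_{n\in\Lambda_{2N}}|\G f_b(\frac\beta2n,0)|^2}.
\]
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{thmD}]
\textbf{Step 1: Feasibility.}
By Lemma \ref{lem:dec}, $y_\nu$ and $\tilde y_\nu$ are uniformly bounded, and $|\tilde y_\nu-y_\nu|\lesssim\varepsilon+e^{-\kappa W}\lesssim\varepsilon$ on $\Lambda_{2N+5W}$. Let $n\in\Lambda_{3N+6W}$ and $\|b\|_\infty\le1$. In \eqref{eq:L}, the terms with $|n-3l|_\infty\le3W$ have $n-l\in\Lambda_{2N+5W}$ and $l\in\Lambda_{N+3W}$. The other terms contribute $O(e^{-\kappa W})=O(\varepsilon)$. So we can fix $C_0$ such that
\[
|(\widetilde Lb-Lb)(n)|\le\tfrac12C_0\varepsilon,\qquad|(Lc^\flat)(n)|=|(L(c-c^\flat))(n)|\le\tfrac12C_0\varepsilon,
\]
where $c^\flat$ is $c$ truncated to $\Lambda_{N+3W}$. Hence $\mathcal K$ contains all unimodular multiples of $c^\flat$. The maximizer $b$ therefore has $|b_k|\ge\gamma$ for some $k\in\Lambda_r$.

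\textbf{Step 2: The maximizer is nearly proportional to $c$.}
We have $|Lb|\le2C_0\varepsilon$ on $\Lambda_{3N+6W}$, and $|Lb|\lesssim1$ everywhere. For $j,k\in\Lambda_{N+W}$ and $n\notin\Lambda_{3N+6W}$ we have $|j+k-\frac23n|\ge2W$. Proposition \ref{prop:L} gives
\[
|b_jc_k-c_jb_k|\lesssim\varepsilon\qquad(j,k\in\Lambda_{N+W},\ |j-k|_\infty\le2r+1).
\]
Let $N_0\ge r$. For each $p\in\Lambda_{N+W-r}$ choose $k(p)\in p+\Lambda_r$ with $|c_{k(p)}|\ge\gamma$, and put $z_p=b_{k(p)}/c_{k(p)}$. Then $|z_p-z_{p'}|\lesssim\varepsilon$ for neighbouring $p,p'$, and $|b_j-z_pc_j|\lesssim\varepsilon$ on $p+\Lambda_r$. With $z=z_0$ it follows that
\begin{equation}\label{eq:prop}
|b_j-zc_j|\lesssim\br j\varepsilon\qquad(j\in\Lambda_{N+W}).
\end{equation}
If $\varepsilon_0$ is small, Step 1 shows that $\gamma/2\le|z|\le1/\gamma$.

\textbf{Step 3: The scale.}
Let $G=\max_{n\in\Lambda_{2N}}|\G f_c(\frac\beta2n,0)|$, so that $G\lesssim1$. By \eqref{eq:lin}, the sequence $(\G f_c(\beta k,0))_k$ is the convolution of $c$ with a Gaussian. As in Lemma \ref{lem:dec}, this convolution has a summable inverse. Since $|c_{k(0)}|\ge\gamma$, we get $G\gtrsim1$ if $N_0$ is large. By \eqref{eq:lin} and \eqref{eq:prop},
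\[
\G f_b(\tfrac\beta2n,0)=z\,\G f_c(\tfrac\beta2n,0)+O(N\varepsilon)\qquad(n\in\Lambda_{2N}).
\]
Hence $\rho=(G+O(\varepsilon))/(|z|G+O(N\varepsilon))=|z|^{-1}+O(N\varepsilon)$ for small $\varepsilon_0$. Now \eqref{eq:prop} gives \eqref{eq:goal} with $\tau=\bar z/|z|$. The number of samples is $2(4N+12W+1)^d$.
\end{proof}

\subsection{Beyond Gaussian generators}

\begin{proof}[Proof of Theorem \ref{thmE}(1)]
Number the pairs $(\iota,\nu)$ by $l=0,\dots,2^{d+1}-1$. By \eqref{eq:lin}, $|\G f_c(\beta k+\frac\beta2\iota,\nu h)|=|(c*w_l)(k)|$, where
\[
w_l(n)=(\pi\sigma^2)^{d/2}e^{-\pi^2\sigma^2\nu|h|^2}e^{-2a|n+\iota/2|^2}e^{\pi i\nu\theta\cdot n}.
\]
For $\omega_0\in\beta^{-1}\Z^d$ put $\phi_l(t)=\ee(-l\omega_0\cdot t)\phi(t)$. These modulations commute with the $T_{\beta k}$. The diagonal entries of the Gramian of the $\phi_l$ equal the Gramian of $\phi$, which is bounded below. The other entries tend to zero uniformly as $|\omega_0|\to\infty$, by the Riemann--Lebesgue lemma and dominated convergence. For large $\omega_0$, Section \ref{sec:gen} therefore provides dual generators $\widetilde\phi_l$. The window
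\[
g=\sum_l\sum_n\overline{w_l(n)}\,T_{-\beta n}\widetilde\phi_l
\]
decays rapidly, and $\V_gf(\beta k,l\omega_0)=\sum_jc_j\langle T_{\beta j}\phi_l,T_{\beta k}g\rangle=(c*w_l)(k)$.
\end{proof}

Now let $\phi$, $g$ and $p$ be as in Theorem \ref{thmE}(2), and allow constants to depend on them. After a dilation we may assume that $\beta=1$. The next lemma recovers each product $c_k\overline{c_{k+m}}$ linearly from the samples, up to a small combination of all the products. It is proved in Appendix \ref{app:lin}.

\begin{lemma}\label{lem:lin}
For every $m\in\Z^d$ and $\eta>0$ there are a finite set $X_0\subset\mathbb Q^{2d}$ and numbers $\alpha^m_z$, $E^m_{ij}$ with $\sum_{i,j}|E^m_{ij}|(1+|i|+|j|)^{p+1}\le\eta$ such that, for all $c\in\ell^\infty(\Z^d)$ and all $k$,
\begin{equation}\label{eq:band}
\sum_{z\in X_0}\alpha^m_z\,|\V_gf(z+(k,0))|^2=c_k\overline{c_{k+m}}+\sum_{i,j}E^m_{ij}\,c_{k+i}\overline{c_{k+j}} .
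\end{equation}
\end{lemma}

We apply the lemma to all $m\in\Lambda_{4r+1}$, with a common set $X_0$. A \emph{band matrix} is one supported in $|j-k|_\infty\le4r+1$. Let $Z_*$ be the band part of $cc^*$ and let $y$ denote the exact samples. Then \eqref{eq:band} reads
\[
\mathcal By=Z_*+\mathcal E(cc^*),
\]
where $\mathcal B$ and $\mathcal E$ are linear maps into the band matrices.

To close this equation we express $cc^*$ through $Z_*$. Partition $\Z^d$ into the cubes $(2r+1)n+\Lambda_r$, and write $Z^{nn'}$ for the corresponding blocks of a matrix $Z$. For a block $A$ with Hilbert--Schmidt norm $\|A\|$ let $U(A)=A/\max(\|A\|,\gamma^2)$. Let $\varrho(A)$ be the point of $[\gamma,(2r+1)^{d/2}]$ nearest to $\|A\|^{1/2}$. For $n\ne n'$ fix a shortest nearest-neighbour path $n=n_0,\dots,n_K=n'$. For a band matrix $Z$ define $\Phi(Z)^{nn}=Z^{nn}$ and
\[
\Phi(Z)^{nn'}=\varrho(Z^{nn})\,\varrho(Z^{n'n'})\,U(Z^{n_0n_1})\cdots U(Z^{n_{K-1}n_K}).
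\]
If $c\in\PP(\gamma,r)$, then $\varrho(Z_*^{nn})$ is the norm of the $n$-th block of $c$. Also $U(Z_*^{nn'})=u_nu_{n'}^*$ for neighbouring $n,n'$, where $u_n$ is that block normalized. Hence $\Phi(Z_*)=cc^*$.

\medskip\noindent\textbf{Algorithm 2.}
Let $N'=N+2r+\lceil\varepsilon^{-1/p}\rceil$. The input $\mathfrak S$ consists of the noisy samples on $X_0+\Lambda_{N'}\times\{0\}$. Let $\chi$ set all rows outside $\Lambda_{N'}$ to zero.
\begin{enumerate}
\item Starting from $Z=0$, repeat $Z\leftarrow\chi(\mathcal B\mathfrak S-\mathcal E\Phi(Z))$ a total of $\lceil\log_2(1/\varepsilon)\rceil$ times.
\item Choose $k\in\Lambda_r$ maximizing $|Z_{kk}|$, and return $\hat c_j=|Z_{kk}|^{-1/2}\Phi(Z)_{jk}$.
\end{enumerate}
Since $U(0)=0$, each $\Phi(Z)$ that occurs has finitely many nonzero entries.

\begin{proof}[Proof of Theorem \ref{thmE}(2)]
The maps $U$ and $\varrho$ are Lipschitz, $\varrho$ is bounded, and $\|U(A)\|\le1$. Therefore
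\begin{equation}\label{eq:Phi}
|\Phi(Z)_{ij}-\Phi(Z')_{ij}|\lesssim\br{i-j}\max|Z_{kl}-Z'_{kl}|,
\end{equation}
where $k,l$ range over the cubes on the path joining the cubes of $i$ and $j$. In particular $|k-i|\lesssim\br{i-j}$ in this maximum.

Put $v(k)=(1+\dist(k,\Lambda_{N+2r}))^{-p}$ and $\|Z\|_v=\sup_{k,l}v(k)|Z_{kl}|$. We have $v(k)\le\br{k-k'}^pv(k')$. So \eqref{eq:Phi} and the bound on $E^m_{ij}$ yield
\[
\|\mathcal E\Phi(Z)-\mathcal E\Phi(Z')\|_v\le C_1\eta\,\|Z-Z'\|_v,
\]
where $C_1$ depends only on $d,\gamma,r,p$. Take $\eta=1/(2C_1)$. This fixes $X_0$ and $\mathcal B$, independently of $N$ and $\varepsilon$.

We have $Z_*=\mathcal By-\mathcal E\Phi(Z_*)$, $\|Z_*-\chi Z_*\|_v\le\varepsilon$ and $\|\chi\mathcal B(\mathfrak S-y)\|_v\lesssim\varepsilon$. The successor $Z^+$ of an iterate $Z$ thus satisfies
\[
\|Z^+-Z_*\|_v\le\tfrac12\|Z-Z_*\|_v+O(\varepsilon).
\]
Since $\|Z_*\|_v\le1$, the last iterate has $\|Z-Z_*\|_v\lesssim\varepsilon$. For small $\varepsilon_0$ the chosen index $k$ has $|c_k|\ge\gamma/2$ and $|Z_{kk}|=|c_k|^2+O(\varepsilon)$. For $j\in\Lambda_N$ the cubes on the path from $j$ to $k$ lie in $\Lambda_{N+2r}$, where $v=1$. By \eqref{eq:Phi}, $\Phi(Z)_{jk}=c_j\overline{c_k}+O(N\varepsilon)$. This gives \eqref{eq:goal} with $\tau=c_k/|c_k|$.
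\end{proof}

\begin{remark}\label{rem:PW}
Pixel bases and tensor-product B-splines are admissible. To treat bandlimited signals, let $\Omega$ be a compact subset of the open cube $(-\frac1{2\beta},\frac1{2\beta})^d$. Choose $\hat\phi\in C_c^\infty$ equal to $\beta^d$ near the closed cube and equal to zero near $\Omega+n/\beta$ for all $n\ne0$. Then $\phi$ is admissible, and every bounded $f$ with spectrum in $\Omega$ equals $\sum_kf(\beta k)T_{\beta k}\phi$. Both parts of Theorem \ref{thmE} therefore apply to Paley--Wiener and Bernstein spaces, with $c_k=f(\beta k)$.
\end{remark}

\section{Appendix}

\subsection{Proof of Lemma \ref{lem:neg}}\label{app:neg}

We use the classical sublevel estimate (see \cite{CCW}): if $F$ is real and $F^{(k)}\ge1$ on an interval, with $k\ge1$, then $|\{|F|\le t\}|\le C_kt^{1/k}$.

Fix $A_0\in\mathcal A$ and $u_0\in[0,1]^d$. Since $A_0$ is analytic and nonzero, there are $k\ge0$, a real unit vector $w$ and $\zeta\in\C$ with $\zeta\,\partial_w^kA_0(u_0)=2$. Then $\re(\zeta\,\partial_w^kA)\ge1$ on a fixed ball about $u_0$, for all $A$ in a neighbourhood of $A_0$. If $k=0$, then $|A|$ is bounded below on the ball. If $k\ge1$, apply the sublevel estimate to $\re(\zeta A)$ on each chord parallel to $w$. It shows that $\{|A|\le t\}$ meets the ball in a set of measure $O(t^{1/k})$.

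Finitely many such neighbourhoods cover the compact set $\mathcal A\times[0,1]^d$. Hence there are $C$ and $K\in\N$ with $|\{u\in[0,1]^d:|A(u)|\le t\}|\le Ct^{1/K}$ for all $A\in\mathcal A$ and $0<t\le1$. Take $\alpha=1/(6K)$.\qed

\subsection{Proof of Lemma \ref{lem:lin}}\label{app:lin}

Let $Y$ be the space $L^1(\R^{2d})$ with weight $(1+|t|+|t'|)^{p+1}$. For $z=(x,\omega)$ put
\[
\Gamma_z(t,t')=\overline{g(t-x)}\,g(t'-x)\,\ee(-\omega\cdot(t-t')).
\]
The map $z\mapsto\Gamma_z\in Y$ is continuous, and
\[
|\V_gf(z+(k,0))|^2=\iint f(t+k)\overline{f(t'+k)}\,\Gamma_z(t,t')\,dt\,dt' .
\]

We claim that the $\Gamma_z$ with $z\in\mathbb Q^{2d}$ span a dense subspace of $Y$. Let $K\in Y^*$, a function of polynomial growth, annihilate them. By continuity it annihilates every $\Gamma_z$. Uniqueness of the Fourier transform in $\omega$ and Fubini's theorem show that, for almost every $y$,
\[
\int K(t,t-y)\,\overline{g(t-x)}\,g(t-x-y)\,dt=0\quad\text{for almost every }x .
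\]
This is the convolution of the tempered function $t\mapsto K(t,t-y)$ with the reflection of $\overline g\,T_yg$. The latter decays rapidly, and by the assumption on $\V_gg$ its Fourier transform is smooth and has no zeros, for almost every $y$. Every Schwartz function with compactly supported Fourier transform is the convolution of this kernel with another Schwartz function. So $K(\cdot,\cdot-y)$ annihilates all such functions and must vanish. Hence $K=0$, and the claim follows from the Hahn--Banach theorem.

Let $\Psi(t,t')=\overline{\widetilde\phi(t)}\,\widetilde\phi(t'-m)$. By biorthogonality, integrating $\Psi$ against $f(t+k)\overline{f(t'+k)}$ gives $c_k\overline{c_{k+m}}$. Choose a finite sum such that $\Xi=\sum_z\alpha^m_z\Gamma_z-\Psi$ has small norm in $Y$. Then \eqref{eq:band} holds with
\[
E^m_{ij}=\iint\phi(t-i)\overline{\phi(t'-j)}\,\Xi(t,t')\,dt\,dt' .
\]
The rapid decay of $\phi$ gives $\sum_{i,j}|E^m_{ij}|(1+|i|+|j|)^{p+1}\lesssim\|\Xi\|_Y$, and the right side can be made arbitrarily small.\qed

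\end{document}
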